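\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmin}{r_{\min}}

\begin{document}

\title[The Dirichlet--Pauli operator on an annulus]{Low eigenvalues of the Dirichlet--Pauli operator on an annulus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lavigne Bon's semiclassical asymptotics for the lowest eigenvalues of the Dirichlet--Pauli operator on an annulus with a positive radial magnetic field. In each Fourier mode the inverse of the operator has an explicit kernel. Laplace's method shows that, after rescaling, this inverse is close in norm to a rank-one operator, uniformly in the mode. The asymptotics of all the eigenvalues follow at once. We also correct the sign of the flux constant in the original statement.
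\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Pauli operator is the energy of a non-relativistic particle of spin $1/2$ in a magnetic field. On a bounded planar domain, with Dirichlet conditions and a positive field, its first eigenvalues are exponentially small in the semiclassical parameter $h$. For an annulus and a radial field, Lavigne Bon \cite{LB} found their leading term:
\[
\lambda_k(h)=\alpha_k(h)\,\sqrt h\,e^{2\phi_{\min}/h}\,(1+o(1)).
\]
Here $\phi_{\min}<0$, and $\alpha_k(h)$ is an explicit periodic function of a magnetic flux divided by $h$. Its oscillations are an instance of the Aharonov--Bohm effect.

We prove this formula by studying the inverse of the operator instead of its eigenfunctions. The only tools are the variation of constants formula, Laplace's method and the min-max principle.

\subsection{Hypotheses and definition of the operator}

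Let $0<\rho_1<\rho_2$, $J=[\rho_1,\rho_2]$ and $\Omega=\{x\in\RR^2:\rho_1<|x|<\rho_2\}$. The inner circle $\partial\Omega_{\mathrm{int}}$ is oriented counterclockwise. We use polar coordinates $(r,s)$, set $e_s=(-\sin s,\cos s)$, and regard radial functions as functions on $J$.

\begin{assumption}\label{ass}
The field $B\in\mathcal C^\infty(\overline\Omega,\RR)$ is radial and $B_0=\inf_\Omega B>0$. The potential $A\in\mathcal C^\infty(\overline\Omega,\RR^2)$ satisfies $\partial_1A_2-\partial_2A_1=B$.
\end{assumption}

\subsubsection{The Dirichlet--Pauli operator}
With $\sigma=(\sigma_1,\sigma_2)$ the first two Pauli matrices and $h>0$, set
\[
\cP_h=[\sigma\cdot(-ih\nabla-A)]^2=\begin{pmatrix}\cL_h^-&0\\0&\cL_h^+\end{pmatrix},
\qquad \cL_h^\pm=(-ih\nabla-A)^2\pm hB,
\]
with domain $H^2\cap H^1_0(\Omega,\CC^2)$. It is a non-negative self-adjoint operator with compact resolvent. We write $\lambda_1(h)\le\lambda_2(h)\le\cdots$ for its eigenvalues, repeated according to multiplicity.

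\subsubsection{Scalar potential}\label{sec.phi}
Let $\phi$ solve $\Delta\phi=B$ in $\Omega$ with $\phi=0$ on $\partial\Omega$. By uniqueness $\phi$ is radial, so that
\begin{equation}\label{eq.phi}
(r\phi')'=rB,\qquad \phi(\rho_1)=\phi(\rho_2)=0.
\end{equation}
The function $r\phi'$ is strictly increasing. By Rolle's theorem it vanishes at a point $\rmin\in(\rho_1,\rho_2)$. Hence $\phi<0$ on $(\rho_1,\rho_2)$, the minimum $\phi_{\min}$ is attained only at $\rmin$, and
\begin{gather*}
\phi''(\rmin)=B(\rmin)>0,\\
\partial_n\phi(\rho_1)=-\phi'(\rho_1)>0,\qquad
\partial_n\phi(\rho_2)=\phi'(\rho_2)>0.
\end{gather*}

\subsection{Results and discussion}

The works closest to ours are the following.

\begin{enumerate}
\item Building on \cite{EKP,HS1}, Helffer and Persson Sundqvist \cite{HS2} showed that $h\ln\lambda_1(h)\to2\phi_{\min}$ for a positive field on a domain with holes. Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS} obtained the order of magnitude of each $\lambda_k(h)$ on simply connected domains, when $\phi$ has a unique and non-degenerate minimum.

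\item The theorem below is due to Lavigne Bon \cite[Theorem 1.3]{LB}, whose proof is the only earlier one that we know. It adapts the method of \cite{BLRS} to each Fourier mode. It requires elliptic estimates uniform in the angular momentum, trial states, localization and monomial approximation of the eigenfunctions, and a coercivity estimate \cite[Sections 5--7]{LB}.

\item For a constant field on a disc and a fixed angular momentum, sharp asymptotics are obtained in \cite{HS1,BW,KM} by means of trial states, special functions or Temple's inequality.
\end{enumerate}

\begin{theorem}\label{thm}
Under Assumption \ref{ass}, for every fixed integer $k\ge1$,
\[
\lambda_k(h)=\alpha_k(h)\,\sqrt h\,e^{2\phi_{\min}/h}\,(1+o(1))\qquad\text{as }h\to0,
\]
where
\[
\alpha_k(h)=\min_{\substack{V\subset\ZZ\\ \#V=k}}\ \max_{m\in V}f\Big(m-\frac ch\Big),
\qquad
c=\frac1{2\pi}\int_{\partial\Omega_{\mathrm{int}}}A-\rho_1\phi'(\rho_1),
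\]
and, for $\mu\in\RR$,
\[
f(\mu)=2\sqrt{\frac{B(\rmin)}{\pi}}\;\sum_{j=1}^2\partial_n\phi(\rho_j)\Big(\frac{\rho_j}{\rmin}\Big)^{2\mu+1}.
\]
Moreover, for a given $B$, the remainder $o(1)$ is uniform with respect to $A$.
\end{theorem}

\begin{remark}[Sign of the flux]
The statement printed in \cite{LB} has $c_0=-c$ in place of $c$. This is a slip of sign. In the proof of \cite[Proposition 2.3]{LB}, the coefficient of the harmonic part of the potential is correctly found to be $c_0\ln(\rho_2/\rho_1)$, but it is then used as $c_0\ln(\rho_1/\rho_2)$. Identity \eqref{eq.circ} below determines the sign.

The two signs are not interchangeable. The function $f$ has a single minimizer $\mu_*$, and $\alpha_1(h)=f(\mu_*)$ exactly when $\mu_*+c/h\in\ZZ$. For $c\neq0$, this condition is changed by $c\mapsto-c$ unless $2\mu_*\in\ZZ$.
\end{remark}

The proof has three steps.
\begin{enumerate}[label=\roman*.]
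\item In Section \ref{sec.gauge} we choose a rotation-invariant gauge and decompose $\cL_h^-$ into radial operators $\cL_{h,\mu}$, as in \cite{HS2,LB}.
\item In Section \ref{sec.thm} we deduce Theorem \ref{thm} from Proposition \ref{prop}. This proposition says that the rescaled inverse of $\cL_{h,\mu}$ is close in norm to $1/f(\mu)$ times a rank-one projection, uniformly in $\mu\in\RR$.
\item In Sections \ref{sec.green} and \ref{sec.prop} we write down the kernel of $\cL_{h,\mu}^{-1}$ and pass to the limit in it. Large values of $|\mu|$ are handled by monotonicity.
\end{enumerate}

The ingredients are classical. Factoring out $e^{-\phi/h}$ is the starting point of \cite{EKP,HS1,HS2,BLRS,LB}. It turns $\cL_{h,\mu}$ into the generator of a one-dimensional diffusion in a well; the link with exit times and Witten Laplacians is pointed out in \cite{HS1}. For such generators, the expression of a small eigenvalue as a capacity divided by the mass of the well is the Eyring--Kramers law, and Green functions are a standard way to reach it; see \cite{BEGK,BGK}. Our contribution is the observation that here a single norm estimate holds for all $\mu$ and contains the whole theorem. No result from these papers is used in the proof.

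\section{Choice of gauge and fibration}\label{sec.gauge}

Consider the potential $A_c=\big(\phi'(r)+c/r\big)e_s$. Its curl is $r^{-1}(r\phi'+c)'=B$ by \eqref{eq.phi}, and the definition of $c$ gives
\begin{equation}\label{eq.circ}
\int_{\partial\Omega_{\mathrm{int}}}A_c=2\pi\big(\rho_1\phi'(\rho_1)+c\big)=\int_{\partial\Omega_{\mathrm{int}}}A.
\end{equation}
Thus $A-A_c$ is curl-free and has no circulation around the hole, so it equals $\nabla\chi$ for some $\chi\in\mathcal C^\infty(\overline\Omega,\RR)$. Conjugating by $e^{i\chi/h}$, we may assume that $A=A_c$. Then
\[
\cL_h^-=-\frac{h^2}{r}\,\partial_r\,r\,\partial_r+\Big(\frac{-ih\partial_s-c}{r}-\phi'\Big)^2-hB .
\]
This operator commutes with rotations, and Fourier series in $s$ give the unitary equivalence
\begin{equation}\label{eq.fibration}
\cL_h^-\simeq\bigoplus_{m\in\ZZ}\cL_{h,\,m-c/h}.
\end{equation}
Here, for $\mu\in\RR$, the operator $\cL_{h,\mu}$ acts in $\cH=L^2(J,r\dd r)$, with domain $H^2\cap H^1_0(\rho_1,\rho_2)$, as
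\[
\cL_{h,\mu}=-\frac{h^2}{r}\,\partial_r\,r\,\partial_r+\Big(\frac{h\mu}{r}-\phi'\Big)^2-hB .
\]

\section{Proof of Theorem \ref{thm}}\label{sec.thm}

\begin{notation}
We set
\[
\kappa=\rmin\sqrt{\frac{\pi}{B(\rmin)}},\qquad
Z_h=\int_Je^{-2\phi/h}\,r\dd r,\qquad
\varepsilon_h=\frac{\kappa h}{Z_h}.
\]
The function $\psi_h=Z_h^{-1/2}e^{-\phi/h}$ is a unit vector of $\cH$, and $\Pi_h$ denotes the orthogonal projection onto $\CC\psi_h$.
\end{notation}

The next proposition is proved in Section \ref{sec.prop}.

\begin{proposition}\label{prop}
The operators $\cL_{h,\mu}$ are invertible. As $h\to0$, we have $\varepsilon_h=\sqrt h\,e^{2\phi_{\min}/h}(1+o(1))$ and
\[
\delta_h:=\sup_{\mu\in\RR}\Big\|\varepsilon_h\,\cL_{h,\mu}^{-1}-\frac1{f(\mu)}\,\Pi_h\Big\|\longrightarrow0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{eq.fibration} and Proposition \ref{prop}, $\cL_h^-$ has a trivial kernel. Also $\cL_h^+\ge hB_0$. Hence $\cP_h^{-1}$ exists, and it is compact and non-negative. In the decomposition \eqref{eq.fibration}, define
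\[
T_h=\Big(\bigoplus_{m\in\ZZ}\frac{1}{f(m-c/h)}\,\Pi_h\Big)\oplus0 ,
\]
where $0$ acts on the second spin component. Since $\rho_1<\rmin<\rho_2$, we have $f(\mu)\to+\infty$ as $|\mu|\to\infty$. So $T_h$ is compact and non-negative, and its $k$-th largest eigenvalue is $1/\alpha_k(h)$. The norm of a direct sum is the supremum of the norms of its terms, hence
\[
\|\varepsilon_h\cP_h^{-1}-T_h\|\le\delta_h':=\max\Big(\delta_h,\frac{\varepsilon_h}{hB_0}\Big),
\]
and $\delta_h'\to0$ because $\phi_{\min}<0$.

By the min-max principle, the $k$-th largest eigenvalues of two compact non-negative operators differ by at most the norm of their difference. Therefore
\[
\Big|\frac{\varepsilon_h}{\lambda_k(h)}-\frac1{\alpha_k(h)}\Big|\le\delta_h'\qquad\text{for all }k\ge1 .
\]
The interval $[0,k)$ contains $k$ points of $\ZZ-c/h$, so $\alpha_k(h)\le\max_{[0,k]}f$. Multiplying by $\alpha_k(h)$, we obtain
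\[
\Big|\frac{\alpha_k(h)\,\varepsilon_h}{\lambda_k(h)}-1\Big|\le\delta_h'\,\max_{[0,k]}f\longrightarrow0 .
\]
Neither this bound nor $\varepsilon_h$ depends on $A$. The asymptotics of $\varepsilon_h$ complete the proof.
\end{proof}

\section{The Green kernel of the fibers}\label{sec.green}

\begin{notation}
We introduce a measure $\nu_h$ on $J$ and, for $a\le b$ in $J$, the integrals $N(a,b)$, which depend on $h$ and $\mu$:
\[
\mathrm{d}\nu_h(x)=\frac\kappa h\,e^{2\phi(x)/h}\,\frac{\mathrm{d}x}{x},
\qquad
N(a,b)=\int_a^bx^{-2\mu}\dd\nu_h(x).
\]
Let $G_{h,\mu}$ be the symmetric function on $J\times J$ given, for $r\le t$, by
\begin{equation}\label{eq.G}
G_{h,\mu}(r,t)=(rt)^\mu\,\frac{N(\rho_1,r)\,N(t,\rho_2)}{N(\rho_1,\rho_2)} .
\end{equation}
\end{notation}

\begin{lemma}\label{lem.green}
For $h>0$ and $\mu\in\RR$, the operator $\cL_{h,\mu}$ is invertible, and
\[
\big(\varepsilon_h\cL_{h,\mu}^{-1}g\big)(r)=\int_J\psi_h(r)\,G_{h,\mu}(r,t)\,\psi_h(t)\,g(t)\,t\dd t,\qquad g\in\cH .
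\]
\end{lemma}

\begin{proof}
Let $y(r)=r^\mu e^{-\phi(r)/h}$ and $W=h\mu/r-\phi'$. Then $hy'=Wy$, and $(rW)'=-rB$ by \eqref{eq.phi}. Hence
\[
\frac{h^2}{r}(ry')'=\frac hr(rWy)'=(W^2-hB)\,y .
\]
So $y$ solves the differential equation $\cL_{h,\mu}y=0$, and for smooth $v$ it follows that
\[
\cL_{h,\mu}(yv)=-\frac{h^2}{ry}\,(ry^2v')' .
\]
Now $\partial_rN(\rho_1,r)=-\partial_rN(r,\rho_2)=\kappa/(hry^2)$. Thus
\[
y_1(r)=y(r)N(\rho_1,r),\qquad y_2(r)=y(r)N(r,\rho_2)
\]
solve the same equation as $y$, with $y_1(\rho_1)=y_2(\rho_2)=0$. Their Wronskian is
\[
h^2r\,(y_1'y_2-y_1y_2')=\kappa h\,N(\rho_1,\rho_2)\neq0 .
\]
By variation of constants, $\cL_{h,\mu}$ is invertible, and the kernel of its inverse with respect to $t\dd t$ is
\[
\frac{y_1(\min(r,t))\,y_2(\max(r,t))}{\kappa h\,N(\rho_1,\rho_2)}
=\frac{e^{-\phi(r)/h}\,G_{h,\mu}(r,t)\,e^{-\phi(t)/h}}{\kappa h}.
\]
It remains to multiply by $\varepsilon_h=\kappa h/Z_h$.
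\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec.prop}

\subsection{Two applications of Laplace's method}
Set $w_j=\kappa/\big(2\rho_j\,\partial_n\phi(\rho_j)\big)$ for $j=1,2$, so that
\begin{equation}\label{eq.f}
f(\mu)=\frac1{w_1}\Big(\frac{\rho_1}{\rmin}\Big)^{2\mu}+\frac1{w_2}\Big(\frac{\rho_2}{\rmin}\Big)^{2\mu}.
\end{equation}
The measure $\nu_h$ concentrates at the endpoints of $J$, while the probability measure $\mathrm{d}p_h=\psi_h^2\,r\dd r$ concentrates at $\rmin$. The precise statement follows; its routine proof is in Appendix \ref{app}.

\begin{lemma}\label{lem.laplace}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The mass $\nu_h(J)$ is bounded independently of $h$. If $g$ is continuous on $J$ and $(h,r)\to(0,\rmin)$, then
\[
\int_{\rho_1}^rg\dd\nu_h\to w_1\,g(\rho_1),\qquad
\int_r^{\rho_2}g\dd\nu_h\to w_2\,g(\rho_2).
\]
\item As $h\to0$, we have $Z_h=\kappa\sqrt h\,e^{-2\phi_{\min}/h}(1+o(1))$, and
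\[
p_h\big(\{|r-\rmin|>\eta\}\big)\to0\qquad\text{for every }\eta>0 .
\]
\end{enumerate}
\end{lemma}

\subsection{Uniform convergence of the kernel}

\begin{lemma}\label{lem.kernel}
The quantity
\[
\omega_h(r,t)=\sup_{\mu\in\RR}\Big|G_{h,\mu}(r,t)-\frac1{f(\mu)}\Big|
\]
is bounded by a constant $C$ independent of $h>0$ and $r,t\in J$. It tends to $0$ as $(h,r,t)\to(0,\rmin,\rmin)$.
\end{lemma}

\begin{proof}
By symmetry we may take $r\le t$. Let $M\ge0$. If $\mu\ge M$, we insert $N(\rho_1,r)\le N(\rho_1,\rho_2)$ and $(rt)^\mu\le t^{2\mu}$ in \eqref{eq.G}, which gives
\begin{equation}\label{eq.plus}
0\le G_{h,\mu}(r,t)\le\int_t^{\rho_2}\Big(\frac tx\Big)^{2\mu}\dd\nu_h(x)\le\int_t^{\rho_2}\Big(\frac tx\Big)^{2M}\dd\nu_h(x).
\end{equation}
If $\mu\le-M$, we use instead $N(t,\rho_2)\le N(\rho_1,\rho_2)$ and $(rt)^\mu\le r^{2\mu}$:
\begin{equation}\label{eq.minus}
0\le G_{h,\mu}(r,t)\le\int_{\rho_1}^{r}\Big(\frac xr\Big)^{2|\mu|}\dd\nu_h(x)\le\int_{\rho_1}^{r}\Big(\frac xr\Big)^{2M}\dd\nu_h(x).
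\end{equation}
With $M=0$ we find $0\le G_{h,\mu}\le\nu_h(J)$ for all $\mu$. Since $0<1/f\le\max(w_1,w_2)$ by \eqref{eq.f}, the first claim follows.

For the second claim, let $(h_n,r_n,t_n)\to(0,\rmin,\rmin)$ with $r_n\le t_n$, let $(\mu_n)$ be any real sequence, and put $G_n=G_{h_n,\mu_n}(r_n,t_n)$. We must show that $G_n-1/f(\mu_n)\to0$. By passing to subsequences, it suffices to do so when $\mu_n$ has a limit $\mu\in[-\infty,+\infty]$.

\begin{enumerate}[label=(\alph*)]
\item Suppose that $\mu$ is finite. Then $x^{-2\mu_n}\to x^{-2\mu}$ uniformly on $J$. By Lemma \ref{lem.laplace}(i), the integrals $N(\rho_1,r_n)$ and $N(t_n,\rho_2)$ tend to $w_1\rho_1^{-2\mu}$ and $w_2\rho_2^{-2\mu}$, and $N(\rho_1,\rho_2)=N(\rho_1,r_n)+N(r_n,\rho_2)$ tends to the sum of these limits. By \eqref{eq.G} and \eqref{eq.f},
\[
G_n\to\rmin^{2\mu}\,\frac{w_1\rho_1^{-2\mu}\;w_2\rho_2^{-2\mu}}{w_1\rho_1^{-2\mu}+w_2\rho_2^{-2\mu}}=\frac1{f(\mu)}=\lim_{n\to\infty}\frac1{f(\mu_n)} .
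\]
\item Suppose that $\mu=\pm\infty$, so that $1/f(\mu_n)\to0$. For each fixed $M\ge0$, Lemma \ref{lem.laplace}(i) and \eqref{eq.plus} or \eqref{eq.minus} give
\[
\limsup_{n\to\infty}G_n\le\max\bigg(w_2\Big(\frac{\rmin}{\rho_2}\Big)^{2M},\;w_1\Big(\frac{\rho_1}{\rmin}\Big)^{2M}\bigg).
\]
Letting $M\to\infty$, we get $G_n\to0$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Invertibility is part of Lemma \ref{lem.green}, and the asymptotics of $\varepsilon_h$ follow from Lemma \ref{lem.laplace}(ii). The projection $\Pi_h$ has kernel $\psi_h(r)\psi_h(t)$. Bounding the operator norm by the Hilbert--Schmidt norm, we deduce from Lemma \ref{lem.green} that
\[
\Big\|\varepsilon_h\cL_{h,\mu}^{-1}-\frac1{f(\mu)}\,\Pi_h\Big\|^2
\le\iint_{J\times J}\Big|G_{h,\mu}(r,t)-\frac1{f(\mu)}\Big|^2\dd p_h(r)\dd p_h(t).
\]
Let $\tau>0$. By Lemma \ref{lem.kernel}, there is $\eta>0$ such that $\omega_h(r,t)\le\tau$ whenever $h$, $|r-\rmin|$ and $|t-\rmin|$ are at most $\eta$. For $h\le\eta$ we thus have
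\[
\delta_h^2\le\tau^2+2C^2\,p_h\big(\{|r-\rmin|>\eta\}\big).
\]
By Lemma \ref{lem.laplace}(ii), $\limsup_{h\to0}\delta_h\le\tau$. Since $\tau$ is arbitrary, $\delta_h\to0$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem.laplace}}\label{app}

(i) Fix $b\in(\rmin,\rho_2)$. By Section \ref{sec.phi}, the function $-\phi(x)/(x-\rho_1)$ extends to a positive continuous function on $[\rho_1,b]$. So $\phi(x)\le-a(x-\rho_1)$ on this interval for some $a>0$. For $r\le b$, the substitution $x=\rho_1+hz$ gives
\[
\int_{\rho_1}^rg\dd\nu_h=\kappa\int_0^{(r-\rho_1)/h}\frac{g(\rho_1+hz)}{\rho_1+hz}\,e^{2\phi(\rho_1+hz)/h}\dd z .
\]
For every $h>0$, the integrand is bounded in modulus by $\rho_1^{-1}\|g\|_\infty e^{-2az}$. In particular $\nu_h([\rho_1,b])$ is bounded. As $(h,r)\to(0,\rmin)$, dominated convergence yields the limit
\[
\frac{\kappa\,g(\rho_1)}{\rho_1}\int_0^\infty e^{-2\partial_n\phi(\rho_1)z}\dd z=w_1\,g(\rho_1).
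\]
The same argument with $x=\rho_2-hz$ gives the second limit and bounds the remaining mass.

\smallskip
(ii) The minimum of $\phi$ is unique and non-degenerate, so there is $a'>0$ such that $\phi(r)-\phi_{\min}\ge a'(r-\rmin)^2$ on $J$. The substitution $r=\rmin+\sqrt h\,z$ and dominated convergence, with majorant $\rho_2e^{-2a'z^2}$, give
\[
h^{-1/2}e^{2\phi_{\min}/h}Z_h\to\rmin\int_\RR e^{-B(\rmin)z^2}\dd z=\kappa .
\]
Consequently
\[
p_h\big(\{|r-\rmin|>\eta\}\big)\le\rho_2^2\,Z_h^{-1}e^{-2\phi_{\min}/h}\,e^{-2a'\eta^2/h}=O\big(h^{-1/2}e^{-2a'\eta^2/h}\big),
\]
which tends to $0$.\qed

\end{document}
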